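\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\BA}{\mathbb A}\newcommand{\BH}{\mathbb H}
\newcommand{\CA}{\mathcal A}\newcommand{\DD}{\mathcal D}\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}\newcommand{\fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mp}{\mathrm{Mp}}\newcommand{\Span}{\mathrm{Span}}
\newcommand{\pair}[1]{\langle #1\rangle}\newcommand{\bs}{\backslash}
\newtheorem{thm}{Theorem}[section]\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
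\numberwithin{equation}{section}

\begin{document}

\title[Twisted descent and reciprocal branching]
{Strings of isotropic vectors, twisted automorphic descent and the reciprocal branching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a cuspidal representation of a special orthogonal group in three variables. The reciprocal branching problem asks for a cuspidal representation of a larger group that has a generic Arthur parameter and a non-zero Bessel period with $\sigma$. Jiang, Liu and Xu approached it by twisted automorphic descent. We give a short proof of their theorem, in which one elementary statement on Fourier coefficients drives both the non-vanishing and the cuspidality of the descent. Their cuspidality assertion turns out to need a correction when the inducing representation has a summand of degree one or two. We give counterexamples and a necessary and sufficient condition.
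\end{abstract}

\maketitle

\section{Introduction}

A branching problem starts from a representation of a group and asks what its restriction to a subgroup contains. The reciprocal problem starts from a representation $\sigma$ of the subgroup and asks for a representation of a prescribed kind whose restriction contains $\sigma$. The purpose of this paper is to simplify the proof of the theorem of Jiang, Liu and Xu \cite[Theorem 1.2]{JLX} on the automorphic form of this problem.

\subsection{Branching and Bessel periods}
Let $F$ be a number field with adele ring $\BA$. For cuspidal representations of special orthogonal groups, containment in a restriction is expressed by a non-zero Bessel period. The conjecture of Gan, Gross and Prasad \cite{GGP} predicts that a global Vogan packet with generic parameters and non-zero central $L$-value contains exactly one pair $(\pi_0,\sigma_0)$ with such a period. For a member $\sigma\neq\sigma_0$, a partner has to be sought in another packet.

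\subsection{Reciprocal branching by twisted descent}
Let $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ be an isobaric representation of $\GL_{2n}(\BA)$, $n\geq1$, with central character $\omega_\tau$. The $\tau_i$ are distinct unitary cuspidal representations of $\GL_{n_i}(\BA)$ of orthogonal type. Let $V_0$ be a three-dimensional quadratic space over $F$. Let $\sigma$ be an irreducible cuspidal representation of $\SO(V_0)(\BA)$ whose parameter is a cuspidal representation $\tau_0$ of $\GL_2(\BA)$ of symplectic type. We assume throughout that $L(\frac12,\tau\times\tau_0)\neq0$.

For $\beta\in F^\times$, let $\eta_\beta$ be the discriminant character of $V_0\perp\pair{-\beta}$. We scale the form so that $\det V_0=-1$ modulo squares, as in the split computations of \cite{JLX}. This changes no group, and makes $\eta_\beta$ trivial exactly when $\beta$ is a square.

A \emph{partial sum} of $\tau$ of degree $k$ is a representation $\tau'$ of $\GL_k(\BA)$ obtained by omitting some, all or none of the $\tau_i$. It gives a residual representation $\CE_{\tau'\otimes\sigma}$ of a special orthogonal group in $2k+3$ variables. The Bessel coefficients of depth $\ell$ of this representation form the \emph{descent} $\DD_{\ell,\beta}(\tau')$ (see \S\ref{s:setup}). The main object is $\pi_\beta=\DD_{n,\beta}(\tau)$, a space of automorphic functions on a special orthogonal group in $2n+2$ variables. The hypothesis of \cite{JLX} that $\sigma$ does not occur in the Gan--Gross--Prasad pair reads as follows.

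\begin{ass}\label{ass}
No cuspidal representation with parameter $\tau$, of a special orthogonal group in $2n$ variables relevant to $\SO(V_0)$, has a non-zero Bessel period with $\sigma$.
\end{ass}

\begin{thm}\label{main}
Let $\tau$ and $\sigma$ be as above.
\begin{itemize}
\item[(a)] We have $\pi_\beta\neq0$ for some $\beta\in F^\times$.
\item[(b)] Let $\beta\in F^\times$, and suppose that Assumption \ref{ass} holds or that $\eta_\beta\neq\omega_\tau$. Then $\pi_\beta$ is a multiplicity free direct sum of irreducible cuspidal representations if and only if
\begin{equation}\tag{$*$}
\DD_{n,\beta}(\tau')=0\quad\text{for all partial sums $\tau'$ of degree $2n-1$ or $2n-2$.}
\end{equation}
Condition $(*)$ is empty if all $n_i\geq3$. It holds if $\eta_\beta=\omega_\tau$. It also holds if all $n_i\geq2$ and no $\tau_i$ with $n_i=2$ has central character $\eta_\beta\omega_\tau$.
\item[(c)] Suppose that $\eta_\beta\notin\{1,\omega_\tau\}$; for example, $\omega_\tau=1$ and $\beta$ is not a square. Let $\pi$ be an irreducible cuspidal representation contained in $\pi_\beta$, or merely not orthogonal to it. Then $\pi$ has a generic Arthur parameter $\phi$ with central character $\eta_\beta$, the pair $(\pi,\sigma)$ has a non-zero Bessel period, and $L(\frac12,\phi\times\tau_0)\neq0$.
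\end{itemize}
\end{thm}

Parts (a) and (c) contain the corresponding parts of \cite[Theorem 1.2]{JLX}. The two cases in which that theorem dispenses with Assumption \ref{ass} are instances of $\eta_\beta\neq\omega_\tau$. However, Part (b) is stated there without $(*)$, for any $\beta$ with $\pi_\beta\neq0$ (see \cite[Propositions 4.3 and 4.4]{JLX}). \emph{In that form it is false}, as Proposition \ref{examples} shows. Theorem \ref{main} proves it for exactly those $(\tau,\sigma,\beta)$ for which it is true. When some $n_i\leq2$, we do not decide whether $\beta$ in Part (a) can always be chosen to satisfy $(*)$.

In \cite{JLX}, Part (a) is deduced from the comparison of degenerate and generalized Whittaker coefficients \cite{GGS}, the raising of nilpotent orbits \cite{JLS}, the parametrization of rational orbits, and a further exchange of roots. Part (b) uses six computations of Jacquet modules and a constant term formula, all based on \cite{GRS}. None of these results is used here.

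Our main tool is Proposition \ref{strings}. Given a Fourier coefficient, extend its character to an element $X$ of the Lie algebra, and follow the string $v,Xv,X^2v,\dots$ until it stops being isotropic. The proposition says that such strings determine whether the coefficient vanishes. Changing the unipotent group thus becomes linear algebra. Two applications and a theta series give Part (a), and a third gives the tower property. On the local side one statement suffices: the Satake parameter of a deep enough descent contains that of $\tau'$.

Several ideas are taken from earlier work. The plan of the proof, including the passage through the partition $[(2n)^21^3]$ and the arguments for multiplicity one and genericity, is that of \cite{JLX}. The metaplectic argument of Lemma \ref{meta} is the mechanism of \cite{JLS}, and goes back to M{\oe}glin \cite{M96}. Lemma \ref{mackey} is Mackey's little group method, which we iterate in the manner of Piatetski-Shapiro and Shalika. Tsiokos \cite{T} uses the affine space of extensions of a character for $\GL_n$, and another general reduction of Fourier coefficients is given in \cite{GGKPS}. Related descents are studied in \cite{JZ2,LX,Y}; we know of no other proof of the theorem.

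Beyond the basic theory of Eisenstein series, Jacquet modules and theta series, the proof of Theorem \ref{main} quotes the facts in \S\ref{ss:res} and the three results at the start of \S\ref{s:final}. These are inputs of \cite{JLX} as well.

We construct the descent and prove Proposition \ref{strings} in \S\ref{s:setup}. The local statement is in \S\ref{s:local}. Cuspidality and non-vanishing occupy \S\ref{s:cusp} and \S\ref{s:nonv}, the latter depending only on \S\ref{s:setup}. In \S\ref{s:final} we finish the proof and give the counterexamples.

\section{Residual representations, strings and the descent}\label{s:setup}

\subsection{Notation}
Let $V$ be a quadratic space of odd dimension and $H=\SO(V)$. Lie algebras are denoted by gothic letters. We identify $\fh$ with $\wedge^2V$ and with its own dual by
\[
(a\wedge b)x=\pair{b,x}a-\pair{a,x}b,\qquad X(a\wedge b)=\pair{Xa,b}.
\]
Isotropic subspaces are totally isotropic. The stabilizer of such a subspace $Y$ has unipotent radical $U_Y$, with $\fu_Y=Y\wedge Y^\perp$.

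Fix a non-trivial character $\psi$ of $F\bs\BA$, and write $[R]=R(F)\bs R(\BA)$. A \emph{pair} $\CR=(R,\xi)$ consists of a unipotent $F$-subgroup $R$ and a Lie algebra character $\xi:\fr\to F$. Put $\psi_\xi(\exp x)=\psi(\xi(x))$. For a smooth function $f$ on $[H]$, set
\[
f^{\CR}(h)=\int_{[R]}f(rh)\psi_\xi^{-1}(r)\,dr .
\]
We write $f^\CR\neq0$ if this function on $H(\BA)$ is not identically zero. That property depends only on the $H(F)$-conjugacy class of $\CR$.

\subsection{The residual representations}\label{ss:res}
Let $V_k=\BH^k\perp V_0$, where $\BH$ is the hyperbolic plane. Let $\tau'$ be a partial sum of degree $k$, realized by Eisenstein series on $\GL_k(\BA)$. The Eisenstein series on $\SO(V_k)$ induced from $\tau'|\det|^s\otimes\sigma$ have a pole at $s=\frac12$, of order the number of summands of $\tau'$. Their leading coefficients span $\CE_{\tau'\otimes\sigma}$, which is $\sigma$ if $k=0$. We use two standard facts.
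\begin{itemize}
\item[(R1)] $\CE_{\tau'\otimes\sigma}$ is irreducible. At almost every place it has the Satake parameter of $\tau'|\cdot|^{1/2}\boxplus\tau'|\cdot|^{-1/2}\boxplus\tau_0$. See \cite[\S\S5--6]{JZ} and \cite{M11}.
\item[(R2)] If $\dim Y=j$, the constant terms of $\CE_{\tau'\otimes\sigma}$ along $U_Y$, restricted to the factor $\SO(V_{k-j})$ of the Levi subgroup, span the sum of the $\CE_{\tau''\otimes\sigma}$ over the partial sums $\tau''$ of $\tau'$ of degree $k-j$. If $j=k$, their restrictions to $\GL_k(\BA)$ span a twist of $\tau'$, which is globally generic.
\end{itemize}
Fact (R2) is read off from \cite[II.1.7]{MW}: since the $\tau_i$ are self-dual and distinct, the Weyl elements contributing a pole of full order are those that invert every summand. For the genericity see \cite[Chapter 7]{Sh}.

\subsection{Strings and the twisted descent}
A \emph{string} of length $\ell\geq0$ is a sequence $(v_1,\dots,v_\ell;v_{\ell+1})$ in which $v_1,\dots,v_\ell$ is a basis of an isotropic subspace and $v_{\ell+1}$ is orthogonal to that subspace. Put $E_i=\Span\{v_1,\dots,v_i\}$. The string defines a pair $\CN=(N,\lambda)$, where $N$ is the unipotent radical of the stabilizer of $E_1\subset\cdots\subset E_\ell$:
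\[
\fn=\sum_{i\leq\ell}v_i\wedge E_i^\perp,\qquad
\lambda(v_i\wedge x)=\pair{v_{i+1},x}\quad(x\in E_i^\perp).
\]
The pair depends only on the $v_i$ modulo $E_{i-1}$, and we use the same letter for the string and the pair. An element $X\in\fh$ extends $\lambda$ if and only if $Xv_i\equiv v_{i+1}$ modulo $E_i$ for $1\leq i\leq\ell$. In that case
\begin{equation}\label{krylov}
X^iv_1\equiv v_{i+1}\pmod{E_i},\qquad 0\leq i\leq\ell .
\end{equation}
The string is \emph{complete} if $v_{\ell+1}$ is anisotropic or lies in $E_\ell$.

A \emph{Bessel string} of norm $\beta\in F^\times$ is a string $\CN=(e_1,\dots,e_\ell;w)$ with $\pair{w,w}=\beta$. Put $e_{\ell+1}=w$ and $E=E_\ell$, and write
\[
V=(E\oplus E^-)\perp Fw\perp W,\qquad G=\SO(W),
\]
where $E^-$ is isotropic with dual basis $e_{-1},\dots,e_{-\ell}$. The group $G$ stabilizes $\CN$. By Witt's theorem, $\ell$ and $\beta$ determine $\CN$ up to conjugacy. By the Bruhat decomposition, every isotropic subspace of $V$ is $N(F)$-conjugate to one of the form
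\begin{equation}\label{normal}
Y=\Span\{e_i:i\in I\}\oplus Y',\qquad I\subset\{\pm1,\dots,\pm\ell\},\quad Y'\subset Fw\perp W .
\end{equation}
By Witt's theorem again, $G(F)N(F)$ has finitely many orbits on isotropic subspaces.

For $V=V_k$ the descent is
\[
\DD_{\ell,\beta}(\tau')=\{f^{\CN}|_{G(\BA)}:f\in\CE_{\tau'\otimes\sigma}\},
\]
taken to be zero if there is no such string. Here $W$ has dimension $2k+2-2\ell$ and discriminant character $\eta_\beta$. Direct sum decompositions of a cuspidal descent refer to its closure in $L^2([G])$.

If $k>\ell$, then $W\cong\BH^{k-\ell-1}\perp\pair{-\beta}\perp V_0$. The \emph{Bessel period} of a cusp form $\varphi$ on $[G]$ and of $\varphi_\sigma\in\sigma$ is the integral of $\varphi^{\CN'}\overline{\varphi_\sigma}$ over $[\SO(V_0)]$, where $\CN'$ is a Bessel string in $W$ of length $k-\ell-1$ and norm $-\beta$. If $k=\ell$, then $G\subset\SO(V_0)$, and the Bessel period is the integral of $\varphi\overline{\varphi_\sigma}$ over $[G]$.

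\subsection{Comparison of Fourier coefficients}
Two pairs $\CR=(R,\xi)$ and $\CA=(A,\lambda)$ are \emph{compatible} if $\xi=\lambda$ on $\fr\cap\fa$, that is, if $\xi$ and $\lambda$ have a common extension $X\in\fh$. Let $R_\lambda$ be the subgroup of $R$ that normalizes $A$ and fixes $\lambda$. Compatible pairs define a new pair $\CR*\CA=(R_\lambda A,X)$, and
\begin{equation}\label{star}
f^{\CR*\CA}(h)=\int_{[R_\lambda]}f^{\CA}(rh)\psi_\xi^{-1}(r)\,dr .
\end{equation}

\begin{lem}\label{mackey}
Suppose that $R$ normalizes a unipotent $F$-subgroup $A$ and that $[\fa,\fa]\subset\ker\xi$. Then $f^\CR\neq0$ if and only if $f^{\CR*\CA}\neq0$ for some pair $\CA=(A,\lambda)$ compatible with $\CR$.
\end{lem}

\begin{proof}
For any character $\lambda$ of $\fa$, let $F_\lambda$ be the right side of \eqref{star}. If $\lambda$ is not compatible with $\xi$, integration over $[R\cap A]$ shows that $F_\lambda=0$. In $f^\CR$ we may replace $f$ by its constant term along the commutator subgroup of $A$, which is $\sum_\lambda f^{(A,\lambda)}$. Collect the $\lambda$ into $R(F)$-orbits and unfold. For $a\in A(\BA)$ this gives
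\[
f^\CR(ah)=\sum_{\lambda\bmod R(F)}\ \int_{R_\lambda(\BA)\bs R(\BA)}
\psi_\lambda(rar^{-1})\,F_\lambda(rh)\,\psi_\xi^{-1}(r)\,dr .
\]
The convergence is absolute, because $f$ is smooth and $[R]$ is compact.

As a function of $a$, the right side is the Fourier transform of a finite measure on $(\fa/[\fa,\fa])^*\otimes\BA$. The term of $\lambda$ is carried by the $R(\BA)$-orbit of $\lambda$. These orbits are disjoint: since $H^1(F,R_\lambda)$ is trivial, rational points in one geometric orbit are $R(F)$-conjugate. So $f^\CR$ vanishes identically if and only if every $F_\lambda$ does.
\end{proof}

\begin{prop}\label{strings}
Suppose that $R$ fixes an isotropic vector $v\neq0$. Then $f^\CR\neq0$ if and only if $f^{\CR*\CN}\neq0$ for some complete string $\CN$ that starts with $v$ and is compatible with $\CR$.
\end{prop}

\begin{proof}
Let $\CN=(v_1,\dots,v_\ell;v_{\ell+1})$ be an incomplete string compatible with $\CR$, with $v_1=v$. Its prolongations $\CN'=(v_1,\dots,v_{\ell+1};v_{\ell+2})$ all have the same group $A$, and their characters are all the extensions of $\lambda$ to $\fa$. Since $\fa/\fn$ is abelian, it follows that $[\fa,\fa]\subset\ker\lambda$. The group $R_\lambda N$ preserves the flag $E_1\subset\cdots\subset E_{\ell+1}$, so it normalizes $A$. Thus Lemma \ref{mackey} applies to $\CR*\CN$ and $A$.

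As $A$ stabilizes $\CN$, we have $R_\lambda N\cap A=(R\cap A)N$. Hence the pairs on $A$ compatible with $\CR*\CN$ are the prolongations $\CN'$ compatible with $\CR$. Also $(\CR*\CN)*\CN'=\CR*\CN'$, since the stabilizer of $\CN'$ stabilizes $\CN$. Therefore $f^{\CR*\CN}\neq0$ if and only if $f^{\CR*\CN'}\neq0$ for some compatible prolongation. Begin with the string of length zero, for which $\CR*\CN=\CR$, and iterate. The length is bounded by the Witt index.
\end{proof}

\section{The descent at unramified places}\label{s:local}

Until Corollary \ref{bound}, the field is $p$-adic and $V$ is split. Fix $\beta$. For a smooth representation $\Pi$ of $H$, let $J_\ell(\Pi)$ be the $G$-module of $(N,\psi_\lambda)$-coinvariants for a Bessel string of length $\ell$ and norm $\beta$, or zero if there is no such string. The functor $J_\ell$ is exact, and $J_0$ is restriction. We write $\times$ and $\rtimes$ for normalized induction, without distinguishing parabolic subgroups that are conjugate under the full orthogonal group.

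\subsection{A Leibniz rule}
The next lemma is a simple case of \cite[Theorem 5.1]{GRS}, which we prove directly.

\begin{lem}\label{leibniz}
Let $\mu$ be a character and $a,\ell\geq1$. Then $J_\ell(\mu(\det_a)\rtimes\Pi')$ has a finite filtration in which each graded piece is a quotient of
\[
\mu(\det\nolimits_{a-1})\rtimes J_{\ell-1}(\Pi')\qquad\text{or}\qquad
(\mu|\cdot|^{1/2})(\det\nolimits_a)\rtimes J_\ell(\Pi').
\]
\end{lem}

\begin{proof}
Filter the induced representation by the $GN$-orbits of isotropic $a$-dimensional subspaces $Y$, as in \cite[\S5]{BZ}, and take $Y$ as in \eqref{normal}. The group $\exp(\fn\cap(Y\wedge V))$ acts trivially on the fibre at $Y$. So the orbit contributes only if $\lambda$ vanishes on $\fn\cap(Y\wedge V)$. Test this on $e_i\wedge E_i^\perp$ if $e_i\in Y$, on $e_{i-1}\wedge e_{-i}$ if $e_{-i}\in Y$ and $i\geq2$, and on $e_\ell\wedge Y'$. We find that $I\subset\{-1\}$ and $Y'\subset W$.

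Let $N_Y$ be the stabilizer of $Y$ in $N$. Its image in $\SO(Y^\perp/Y)$ contains the group of the string $(e_1,\dots,e_\ell;w)$ if $I=\emptyset$, and that of $(e_2,\dots,e_\ell;w)$ if $I=\{-1\}$. The contribution is thus induced from the stabilizer of $Y'$ in $G$, acting on a quotient of $J_\ell(\Pi')$ or $J_{\ell-1}(\Pi')$ respectively.

It remains to find the character of $\GL(Y')$. Put $d=\dim V$ and $b=\dim Y'$. As a $\GL(Y')$-module, $\fn/\fn_Y$ is the sum of $\mathrm{Hom}(Y',E)$ and a trivial module, so integration over $N_Y\bs N$ contributes $|\det|^{-\ell}$. With the two normalizing factors, the character is $\mu(\det)|\det|^x$, where
\[
x=\frac{d-a-1}{2}-\ell-\frac{(d-2\ell-1)-b-1}{2}=\frac{b-a+1}{2}.\qedhere
\]
\end{proof}

\subsection{Satake parameters}
We regard the Satake parameter $c(\pi)$ of an irreducible unramified representation as a multiset of unramified characters. For unramified $\SO(W)$ it has $\dim W$ elements, is stable under inversion, and has product $\eta_\beta$. An unramified constituent of $\chi_1\times\cdots\times\chi_j\rtimes\pi'$ has parameter $\{\chi_i^{\pm1}\}\cup c(\pi'')$ for some unramified constituent $\pi''$ of $\pi'$. This holds for any smooth $\pi'$, since the spherical Hecke algebra acts through the Satake transform.

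\begin{prop}\label{satake}
Let $\rho$ be a self-dual unramified representation of $\GL_k$. Let $\Pi$ be the unramified representation of $\SO_{2k+3}$ with parameter $c(\rho)|\cdot|^{1/2}\cup c(\rho)|\cdot|^{-1/2}\cup\{\nu^{\pm1}\}$. Suppose that $\eta_\beta$ is unramified, and that either $2\ell>k$, or $2\ell=k$ and $\omega_\rho=1$. Then $c(\pi)\supset c(\rho)$ for every unramified constituent $\pi$ of $J_\ell(\Pi)$.
\end{prop}

\begin{proof}
Let $\epsilon$ be the unramified character of order two. Write $c(\rho)=\{\mu_1^{\pm1},\dots,\mu_m^{\pm1}\}\cup\Delta$, where $\Delta$ is a subset of $\{1,\epsilon\}$. The hypothesis gives $\ell\geq m+|\Delta|$. Now $\Pi$ is a constituent of
\[
\mu_1(\det\nolimits_2)\times\cdots\times\mu_m(\det\nolimits_2)\rtimes\Pi',
\]
where $\Pi'$ is attached to $\Delta$ as $\Pi$ is to $c(\rho)$. For $a=2$, both terms of Lemma \ref{leibniz} contribute $\mu^{\pm1}$ to the parameter. Applying the lemma $m$ times, we get $c(\pi)\supset\{\mu_i^{\pm1}\}\cup c(\pi')$, where $\pi'$ is an unramified constituent of $J_{\ell'}(\Pi')$ and $\ell'\geq|\Delta|$.

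It remains to show that each $\chi\in\Delta$ lies in $c(\pi')$. As in \cite[\S3]{JLX}, view $\Pi'$ as a constituent of a representation induced from $|\Delta|$ characters of $\GL_1$ and the character $\chi(\det)$ of $\SO_3=\mathrm{PGL}_2$. After $|\Delta|$ more applications of the lemma, $c(\pi')$ contains the parameter of a constituent of some $J_{\ell''}(\chi(\det))$. A character has no Whittaker model, so $\ell''=0$. The restriction of $\chi(\det)$ to $\SO_2$ has parameter $\{\chi,\chi\}$ if this torus is split, and $\{1,\epsilon\}$ otherwise. Both contain $\chi$.
\end{proof}

We return to the number field.

\begin{cor}\label{bound}
Let $\tau'$ have degree $k$, and suppose that $\DD_{\ell,\beta}(\tau')\neq0$. Then $2\ell\leq k+2$, and equality implies $\eta_\beta=\omega_{\tau'}$.
\end{cor}

\begin{proof}
We may assume $2\ell>k$. A non-zero function in the descent is spherical at almost every place $v$, so $J_\ell(\CE_{\tau'\otimes\sigma,v})$ has an unramified constituent. Its parameter has $2k+2-2\ell$ elements and product $\eta_{\beta,v}$. It contains $c(\tau'_v)$ by (R1) and Proposition \ref{satake}.
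\end{proof}

\section{Cuspidality of the descent}\label{s:cusp}

\subsection{The tower property}
Let $\CN=(e_1,\dots,e_\ell;w)$ be a Bessel string, and let $Y\subset W$ be isotropic. We write $U_Y^G$ for the unipotent radical of the stabilizer of $Y$ in $G$. The string defines a pair in $\SO(Y^\perp/Y)$. Let $\CS(Y,\CN)$ be its inverse image in the pointwise stabilizer of $Y$ in $H$, and let $\CT(Y,\CN)$ be the restriction of $\CS(Y,\CN)$ to the stabilizer of $e_1$. Thus
\[
\mathfrak s=Y\wedge Y^\perp+\sum_{i\leq\ell}e_i\wedge(Y+E_i)^\perp,\qquad
\mathfrak t=Y\wedge(Y+E_1)^\perp+\sum_{i\leq\ell}e_i\wedge(Y+E_i)^\perp ,
\]
with character $0$ on the first summand and $\lambda$ on the others. The function $f^{\CS(Y,\CN)}$ is a Bessel coefficient of the constant term of $f$ along $U_Y$, and $\CT(0,\CN)=\CS(0,\CN)=\CN$.

The map $s\mapsto se_1-e_1$ identifies $S/T$ with $Y$. Fourier expansion along $[S/T]$ gives
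\begin{equation}\label{expand}
f^{\CT(Y,\CN)}=f^{\CS(Y,\CN)}+\sum_{0\neq\gamma\in Y^*}f^{\CT(\ker\gamma,\,\CN_\gamma)},
\end{equation}
where $\CN_\gamma=(y,e_1,\dots,e_\ell;w)$ with $y\in Y$ and $\gamma(y)=1$. Indeed, $\CT(\ker\gamma,\CN_\gamma)$ has group $S$, and its character on $Y\wedge Y^\perp$ is $Z\mapsto\gamma(Ze_1)$. The left side vanishes identically if and only if every term does. The expansion also holds for $\ell=0$, where $e_1=w$, and in spaces of even dimension.

The next proposition is a qualitative form of the constant term formula of \cite[Chapter 7]{GRS}.

\begin{prop}\label{tower}
Let $\tau'$ have degree $k$, let $\ell\geq1$, and let $Y\subset W$ be isotropic of dimension $p$. Then $\DD_{\ell,\beta}(\tau')$ has a non-zero constant term along $U_Y^G$ if and only if $\DD_{\ell+i,\beta}(\tau'')\neq0$ for some $0\leq i\leq p$ and some partial sum $\tau''$ of $\tau'$ of degree $k-(p-i)$.
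\end{prop}

\begin{proof}
Put $\CT=\CT(Y,\CN)$. By \eqref{expand}, induction on $p$ and (R2), the second condition says that $f^\CT\neq0$ for some $f\in\CE_{\tau'\otimes\sigma}$. We apply Proposition \ref{strings} to $\CT$ and $v=e_1$.

An extension $X$ of the character of $\mathfrak t$ satisfies $XY\subset Y+E_1$ and $Xe_i\equiv e_{i+1}$ modulo $Y+E_i$. By \eqref{krylov}, a compatible complete string may therefore be written as
\[
(e_1,e_2+y_2,\dots,e_\ell+y_\ell;\,w+y_{\ell+1}),\qquad y_i\in Y .
\]
It is the image of $\CN$ under $\exp\bigl(\sum_{i=2}^{\ell}y_i\wedge e_{-i}+\beta^{-1}y_{\ell+1}\wedge w\bigr)\in T(F)$. Hence $f^\CT\neq0$ if and only if $f^{\CT*\CN}\neq0$.

The group $T_\lambda$ contains $U_Y^G$. It is unipotent and stabilizes $\CN$, so it lies in $GN$. Its image in $G$ acts trivially on $Y$ and on $(Y^\perp\cap W)/Y$, so this image is $U_Y^G$. Thus $f^{\CT*\CN}$ is the constant term of $f^\CN$ along $U_Y^G$.
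\end{proof}

\subsection{Bessel periods of the descent}
The following lemma is known from the unfolding in \cite{GPSR} and \cite[Corollary 4.4]{JZ}. We include the short part of that argument which it requires.

\begin{lem}\label{period}
Let $\tau'$ have degree $k\geq\ell\geq1$. If $k=\ell$, assume that $W$ is anisotropic. If a cuspidal representation $\pi$ of $G(\BA)$ is not orthogonal to $\DD_{\ell,\beta}(\tau')$, then $(\pi,\sigma)$ has a non-zero Bessel period.
\end{lem}

\begin{proof}
For some $\varphi\in\pi$ and some section $f_s$, the meromorphic function $\int_{[G]}\overline{\varphi}\cdot\mathrm{Eis}(f_s)^\CN$ is non-zero. For $\mathrm{Re}(s)\gg0$ it unfolds to a sum over the $(GN)(F)$-orbits of isotropic $k$-dimensional subspaces. Choose $Y$, as in \eqref{normal}, with a non-zero term. That term has an inner integral of $\overline\varphi\,\psi_\lambda^{-1}f_Y$ over $[(GN)_Y]$. Here $f_Y$, a translate of $f_s$, is left invariant under $U_Y(\BA)$ and belongs to $\sigma$ along $\SO(Y^\perp/Y)$.

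In particular $\lambda$ vanishes on $\fn\cap(Y\wedge Y^\perp)$. For $1\leq i<\ell$, testing on $e_i\wedge e_{-(i+1)}$ gives
\[
i\in I\ \Rightarrow\ i+1\in I,\qquad -(i+1)\in I\ \Rightarrow\ -i\in I .
\]
Testing on $e_\ell\wedge x$ with $x\in Fw\perp W$ shows that $\ell\notin I$ (take $x\perp Y'$), and that $-\ell\in I$ unless $Y'\subset W$ (take $x\in Y'$). If $0\neq Y'\subset W$, then $U_{Y'}^G\subset U_Y$, and the term vanishes because $\varphi$ is cuspidal. Since $k\geq\ell$, the remaining cases all give $Y=E^-\oplus Y'$.

The kernel $C$ of $(GN)_Y\to\GL(Y)$ is the pointwise stabilizer of $Y'$ in $G$. Integrating over $[C]$ first, and translating $\varphi$, we obtain $\int_{[C]}\varphi\,\overline{\varphi_\sigma}\neq0$ for some $\varphi_\sigma\in\sigma$, pulled back by $C\to\SO(Y^\perp/Y)$. If $k=\ell$, then $C=G$ and we are done.

If $k>\ell$, write $Y'=Y_0\oplus F(w+w')$ with $Y_0\subset W$ and $w'\in W$, so that $\pair{w',w'}=-\beta$. Then $C=\SO(V_0)\ltimes T$, where $T$ is the group of the pair $\CT(Y_0,(w'))$ in $G$. Expand $\varphi^{\CT(Y_0,(w'))}$ repeatedly by \eqref{expand}. As $\varphi$ is cuspidal, only its coefficients for the strings $(y_1,\dots,y_{k-\ell-1};w')$ remain, the $y_i$ being a basis of $Y_0$. The group $\SO(V_0)$ acts trivially on each quotient $S/T$, so the expansions commute with integration against $\overline{\varphi_\sigma}$. One of the resulting Bessel periods is therefore non-zero.
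\end{proof}

\subsection{The criterion for cuspidality}

\begin{prop}\label{cusp}
Suppose that Assumption \ref{ass} holds or that $\eta_\beta\neq\omega_\tau$. Then $\pi_\beta$ is cuspidal if and only if $(*)$ holds, and $(*)$ holds in the cases listed in Theorem \ref{main}(b).
\end{prop}

\begin{proof}
By Corollary \ref{bound}, the only descents of depth at least $n$, other than $\pi_\beta$, that can be non-zero are:
\begin{itemize}
\item[(I)] $\DD_{n+1,\beta}(\tau)$, when $\eta_\beta=\omega_\tau$;
\item[(II)] $\DD_{n,\beta}(\tau')$, when $\tau'$ has degree $2n-1$;
\item[(III)] $\DD_{n,\beta}(\tau')$, when $\tau'$ has degree $2n-2$ and $\eta_\beta=\omega_{\tau'}$.
\end{itemize}
By Proposition \ref{tower}, $\pi_\beta$ is cuspidal if and only if all of these vanish. (If one of them is non-zero, its string exists, and then $W$ has an isotropic subspace of the required dimension.) This proves every assertion when $\eta_\beta\neq\omega_\tau$.

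Let $\eta_\beta=\omega_\tau$, so that Assumption \ref{ass} is in force. We show that all these descents vanish. A partial sum of degree two has non-trivial central character, since it is either a sum of two distinct self-dual characters, or cuspidal and not symplectic. So type (III) does not occur.

By Proposition \ref{tower}, the descents of types (I) and (II) are then cuspidal. They live on a group in $2n$ variables with discriminant character $\omega_\tau$, which is anisotropic if $n=1$. Suppose that one is non-zero, and let $\pi$ be an irreducible summand. At almost every $v$, the parameter $c(\pi_v)$ has $2n$ elements and product $\omega_{\tau,v}$. By Proposition \ref{satake} it shares at least $2n-1$ elements with $c(\tau_v)$, so it equals $c(\tau_v)$. Thus $\pi$ has parameter $\tau$, and Lemma \ref{period} contradicts Assumption \ref{ass}.
\end{proof}

\section{Non-vanishing of the descent}\label{s:nonv}

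\subsection{A Fourier--Jacobi coefficient}
Let $V=V_{2n}$, and let $e_{\pm1},\dots,e_{\pm2n}$ be a hyperbolic basis of $\BH^{2n}$. For $1\leq i\leq2n$ put $e_i'=(-1)^ie_{-(2n+1-i)}$. Grade $V$ by placing $e_i$ and $e_i'$ in degree $2n+1-2i$, and $V_0$ in degree $0$. This grades $\fh$. Define $u\in\fh_{-2}$ by
\[
ue_i=e_{i+1},\quad ue_i'=e_{i+1}'\quad(i<2n),\qquad ue_{2n}=ue'_{2n}=0,\quad uV_0=0 .
\]
Let $\SL_2$ act by the same matrix on each basis $(e_i,e_i')$, and trivially on $V_0$. It preserves the form, the grading and $u$. Its root vector $z$, given by $ze_i'=e_i$ and $ze_i=0$, is
\begin{equation}\label{z}
z=\tfrac12\sum_{i=1}^{2n}(-1)^i\,e_i\wedge e_{2n+1-i}.
\end{equation}

Let $U=\exp\fh_{\geq1}$. The form $u([x,y])$ makes $\fh_1=(Fe_n+Fe_n')\wedge V_0$ the tensor product of a symplectic plane with $V_0$, and $U$ maps onto its Heisenberg group. The subspace $e_n\wedge V_0$ is Lagrangian. So we have a pair
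\[
\CR_0=(R_0,u),\qquad \fr_0=\fh_{\geq2}+e_n\wedge V_0 ,
\]
and it is stable under $\exp(Fz)$.

\begin{lem}\label{start}
We have $f^{\CR_0}\neq0$ for some $f\in\CE_{\tau\otimes\sigma}$.
\end{lem}

\begin{proof}
The complete string $\CN=(e_1,\dots,e_{2n};0)$ is compatible with $\CR_0$, since $u$ extends both characters. Its stabilizer in $\fr_0$ lies in $\mathfrak{so}(V_0)+\fn$, hence in $\fn$, because $\fr_0$ has positive degrees. Thus $\CR_0*\CN=\CN$. Now $f^\CN$ is the $\GL_{2n}$-Whittaker coefficient of a constant term of $f$, which is non-zero for some $f$ by (R2). Apply Proposition \ref{strings} with $v=e_1$.
\end{proof}

For $t\in F$, let $\CR(t)$ be the pair with Lie algebra $\fr_0+Fz$ whose character is $u$ on $\fr_0$ and sends $z$ to $t$.

\begin{lem}\label{meta}
If $f^{\CR_0}\neq0$, then $f^{\CR(t)}\neq0$ for some $t\in F^\times$.
\end{lem}

\begin{proof}
Suppose not. By Fourier expansion, $f^{\CR_0}$ is then left invariant under $\exp(\BA z)$. We may assume $f^{\CR_0}(1)\neq0$.

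Let $\omega$ be the Weil representation \cite{We} of $U(\BA)\rtimes\Mp_2(\BA)$ on Schwartz functions $\Phi$ on $R_0(\BA)\bs U(\BA)\cong V_0(\BA)$. It is genuine because $\dim V_0$ is odd. The function $\Phi^\circ(x)=(\omega(x)\Phi)(0)$ is left $(R_0(\BA),\psi_u)$-equivariant and left $\exp(\BA z)$-invariant. Its sum over $R_0(F)\bs U(F)$ is the theta series $\theta_\Phi$. For $g\in\Mp_2(\BA)$ put
\[
\Theta(g)=\int_{[U]}f(xg)\overline{\theta_\Phi(xg)}\,dx
=\int_{R_0(\BA)\bs U(\BA)}f^{\CR_0}(xg)\overline{\Phi^\circ(xg)}\,dx .
\]
By the first expression, $\Theta$ is genuine and left $\SL_2(F)$-invariant. By the second, it is left $\exp(\BA z)$-invariant, and $\Theta(1)\neq0$ for a suitable $\Phi$. At a finite place $v$, the $\SL_2(F)$-conjugates of $\exp(F_vz)$ generate $\Mp_2(F_v)$. So $\Theta$ is invariant under the kernel of the covering, a contradiction.
\end{proof}

\subsection{The Bessel coefficient of depth $n$}

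\begin{proof}[Proof of Theorem \ref{main}(a)]
By the two lemmas, $f^{\CR(t)}\neq0$ for some $f\in\CE_{\tau\otimes\sigma}$ and $t\neq0$. The group of $\CR(t)$ fixes $e_1$. By Proposition \ref{strings} and \eqref{star}, we have $f^\CN\neq0$ for a complete string $\CN=(v_1,\dots,v_\ell;v_{\ell+1})$ with $v_1=e_1$ that is compatible with $\CR(t)$. Let $X$ be a common extension of the two characters. Since $X$ extends the character of $\CR(t)$,
\[
X=u+X_{-1}+X_0+X_1+\cdots,\qquad X_j\in\fh_j,\quad \pair{X_{-1}e_n,V_0}=0,\quad X_0(z)=t .
\]
The only part of $V$ of even degree is $V_0$, so $X_{-1}e_i=0$ for $1\leq i\leq 2n$.

Put $q_j=\pair{X^je_1,X^je_1}=(-1)^j\pair{X^{2j}e_1,e_1}$. Only the component of $X^{2j}$ of degree $2-4n$ contributes. For $j<n$ there is no such component, so $q_j=0$. For $j=n$ it is a sum of words in which all letters are $u$, except for one $X_0$ or for two $X_{-1}$. The words of the second kind kill $e_1$. Hence, by \eqref{z},
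\[
(-1)^nq_n=\sum_{i=1}^{2n}\pair{u^{2n-i}X_0u^{i-1}e_1,e_1}
=\sum_{i=1}^{2n}(-1)^i\pair{X_0e_i,e_{2n+1-i}}=2t\neq0 .
\]
If $v_{\ell+1}$ lay in $E_\ell$, this isotropic space would be $X$-stable and all $q_j$ would vanish. So $v_{\ell+1}$ is anisotropic, and by \eqref{krylov} $\ell$ is the first index with $q_\ell\neq0$. Thus $\CN$ is a Bessel string of length $n$ and norm $\beta=(-1)^n2t$, and $\pi_\beta\neq0$.
\end{proof}

\section{The reciprocal branching problem}\label{s:final}

We complete the proof with three general results.
\begin{itemize}
\item[(U)] For irreducible admissible representations $\Pi_v$ of $H(F_v)$ and $\pi_v$ of $G(F_v)$, of Casselman--Wallach type if $v$ is archimedean, the space $\mathrm{Hom}_{GN}(\Pi_v,\pi_v\otimes\psi_\lambda)$ has dimension at most one \cite{AGRS,Wa,SZ,GGP,JSZ}.
\item[(A)] A cuspidal representation of $G(\BA)$ has an Arthur parameter $\boxplus_j(\rho_j,b_j)$, with $\rho_j$ unitary cuspidal. Its Satake parameter at almost every $v$ is the union of the $c(\rho_{j,v})|\cdot|^{(b_j-1)/2-i}$ for $0\leq i<b_j$. The parameter is called generic if all $b_j=1$. See \cite{A}, and \cite{CZ} for groups that are not quasi-split.
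\item[(L)] If cuspidal representations of a relevant pair of special orthogonal groups have generic parameters $\phi,\phi'$ and a non-zero Bessel period, then $L(\frac12,\phi\times\phi')\neq0$ \cite[Theorem 5.7]{JZ}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Proposition \ref{cusp}, it suffices to decompose $\pi_\beta$ when it is cuspidal. Its elements are then rapidly decreasing, so it is a direct sum of irreducible cuspidal representations. If some $\pi$ occurred twice, the two projections would give linearly independent $(GN)(\BA)$-maps $\CE_{\tau\otimes\sigma}\to\pi\otimes\psi_\lambda$. This contradicts (R1) and (U).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Since $\eta_\beta\notin\{1,\omega_\tau\}$, there are infinitely many places $v$ with $\omega_{\tau,v}=1$ and $\eta_{\beta,v}\neq1$. At almost all of them, Proposition \ref{satake} gives $c(\pi_v)\supset c(\tau_v)$. The two remaining characters are stable under inversion and have non-trivial product, so
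\[
c(\pi_v)=c(\tau_v)\cup\{1,\eta_{\beta,v}\}.
\]
By the bound of Jacquet and Shalika \cite{JS}, every character here has absolute value $|\cdot|^x$ with $|x|<\frac12$. The exponents of a unitary $\rho_{j,v}$ sum to zero, so a summand $(\rho_j,b_j)$ with $b_j\geq2$ would produce an exponent $x\geq\frac12$. Hence the parameter $\phi$ given by (A) is generic. Its central character is the discriminant character $\eta_\beta$ of $W$. Lemma \ref{period} gives the Bessel period, and (L) gives $L(\frac12,\phi\times\tau_0)\neq0$.
\end{proof}

Finally we show that $(*)$ cannot be omitted.

\begin{prop}\label{examples}
There are $\tau$, $\sigma$ and $\beta$ for which $\pi_\beta$ is non-zero and not cuspidal, in each of the following situations:
\begin{enumerate}
\item $\omega_\tau\neq1$ and $\beta$ is a square;
\item $V_0$ is anisotropic and Assumption \ref{ass} holds.
\end{enumerate}
\end{prop}

\begin{proof}
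Take $n=1$. By Proposition \ref{cusp}, it suffices to violate $(*)$. Let $F=\mathbb Q$, and let $\tau_0$ be attached to the newform of weight $2$ and level $11$, so that $L(\frac12,\tau_0)\neq0$. By \cite{FH}, there is a real quadratic field whose character $\chi$ satisfies $L(\frac12,\tau_0\otimes\chi)\neq0$. Put $\tau=1\boxplus\chi$.

For (1), let $V_0$ be split, $\sigma=\tau_0$ and $\beta=1$. For the empty partial sum $\tau'$, the descent $\DD_{1,\beta}(\tau')$ consists of the Whittaker coefficients of $\sigma$, and is non-zero.

For (2), let $\SO(V_0)$ be the projective group of the definite quaternion algebra of discriminant $11$, and let $\sigma$ correspond to $\tau_0$ by Jacquet--Langlands. Every plane in $V_0$ is definite, so none has discriminant character $\chi$. Hence Assumption \ref{ass} holds.

Expand the functions in $\CE_{\chi\otimes\sigma}$ along the abelian group $U_{Fe_1}\cong V_0$ in $\SO(V_1)$. Suppose that only the trivial character occurred. Then the normal subgroup of $\SO(V_1)(F_v)$ generated by $U_{Fe_1}(F_v)$ and its opposite would act trivially. The local components would be one-dimensional, contrary to (R1). So the coefficient of a string $(e_1;w)$ with $0\neq w\in V_0$ is non-zero. As $V_0$ is anisotropic, $\beta=\pair{w,w}$ is non-zero, and $\DD_{1,\beta}(\chi)\neq0$.
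\end{proof}

\begin{rmk}
The descents of types (II) and (III) are discarded in the proof of \cite[Proposition 4.3]{JLX}. For type (II), that proof appeals to \cite[Proposition 3.6]{JLX}, where $J_0$ of a character of $\SO_3$ is taken to vanish for non-square $\beta$. This module is the restriction of the character to a torus, and is never zero. For type (III), the unramified computation gives no vanishing when $\eta_\beta=\omega_{\tau'}$.
\end{rmk}

\end{document}
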